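\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\otul}{\,\underline{\otimes}\,}
\newcommand{\otol}{\,\overline{\otimes}\,}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\noisetwo}{\mathsf{k}^{\oplus 2}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Gil}{\mathsf{G}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Mil}{\mathsf{M}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\XX}{\mathfrak{X}}
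\newcommand{\Sigmao}{\Sigma^{\mathrm{o}}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\ItoSigma}{\mathcal{I}^{\Sigma}}
\newcommand{\QS}{\Lambda^{\Sigma}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bra}[1]{\langle #1 |}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Domloc}{\Dom_{\mathrm{loc}}}

\newenvironment{alist}
{\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}
{\end{enumerate}}

\numberwithin{equation}{section}

\begin{document}

\title[Quasifree martingale representation]
{A short proof of the quasifree martingale representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 81S25, 46L53; Secondary 60G44}
\keywords{Quantum martingale, quasifree state, CCR algebra,
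It\^o integral, exponential vector, Riesz basis}

\begin{abstract}
We give a short, self-contained proof of the Lindsay--Margetts
representation theorem for quasifree martingales, including its
characterisation of the adjointable ones. The state need not be gauge
invariant, its covariance may be unbounded, and the multiplicity may be
infinite. Araki duality, modular theory and second quantisation of
unbounded operators are replaced by a Riemann sum of exponential vectors
and a Riesz basis supplied by the canonical commutation relations.
One of the standing assumptions of the original theorem is not needed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the martingales of a Bose noise in a quasifree state.
Lindsay and Margetts showed that each of them is, apart from its initial
value, the quasifree stochastic integral of a unique integrand, and that
it has an adjoint exactly when its initial value and its integrand do
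(\cite{LM}, Theorem~7.2). We prove this theorem afresh, as
Theorem~\ref{main} below, using only the first four of their five
standing assumptions.

The difficulty lies in the statement about adjoints. In~\cite{LM} it is
reached through Araki's Duality Theorem (\cite{Araki}), the
Eckmann--Osterwalder description of the modular operators (\cite{EO}),
a commutation relation between It\^o integration and second quantisation
of unbounded operators, and a study of the domains of products of
unbounded tensor products. None of these is used here. We work instead
with the \emph{pairs} $(X\xi,X^\dagger\xi)$, where $\xi$ is the state
vector. These form a closed real subspace generated by Weyl operators, so
a bounded operator need only be tested on exponential vectors. The map
from a martingale to its integrand is bounded on finite time intervals,
and testing it gives one implication. For the other, we expand the
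integrand in a Riesz basis of one-particle vectors of field operators.
The integral of each term is a limit of sums of exponential vectors, whose
adjoints can be read off. The same sums give the existence of the
representation. Beyond the definitions of Fock space and its Weyl
operators, the only outside results used are the density theorem for
von Neumann algebras and the polar and spectral decompositions of a closed
operator.

The setting, the partial transpose and the modified It\^o integral are
those of~\cite{LM}, and we know of no other proof at this level of
generality. The theorem originates with Hudson and Lindsay (\cite{HuL}),
who treated one-dimensional gauge-invariant noise. Testing on exponential
martingales is the classical route to It\^o's representation theorem, and
the use of Weyl operators in this role goes back to~\cite{HuL}. Sunder
proved the Kunita--Watanabe theorem in Fock space by Hilbert space
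methods, with an explicit formula for the projection onto adapted
processes (\cite{Sunder}); for the adapted gradient see~\cite{AtL}. Sums
of increments of exponential vectors are familiar from totality arguments
such as Skeide's (\cite{Skeide}). Belton, Gnacik, Lindsay and Zhong
develop quasifree stochastic calculus without modular theory, for bounded
covariance amplitudes (\cite{BGLZ}); their subject is cocycles and random
walks, and for martingale representation they refer to~\cite{HuL}
and~\cite{LM}. Lemmas~\ref{graph} and~\ref{standard} and the identities
for the adapted gradient are known, and are proved here so that the
whole argument is on view. Our contribution is the proof of
Theorem~\ref{vector}(b), from Proposition~\ref{sums}(a) and
Lemma~\ref{riesz}.

Section~\ref{section: pairs} translates adjoints of operators into a
relation between vectors, and Section~\ref{section: Ito} constructs the
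It\^o integral. The quasifree states are introduced, and the Riesz basis
found, in Section~\ref{section: states}. The theorem is proved for vector
martingales in Section~\ref{section: modified} and for operator
martingales in Section~\ref{section: martingales}.

\smallskip
\noindent
\emph{Notational conventions}.
Inner products are conjugate linear in the first variable, $\Lin$ denotes
complex linear span, and $\otul$ is the algebraic tensor product. For a
vector $\eta$ we put $E^\eta := I \ot \bra{\eta}$, so that
$E^\eta(c \ot x) = \ip{\eta}{x}\,c$. Throughout, $\noise \neq \{0\}$ is
the complexification of a separable real Hilbert space, with conjugation
$c \mapsto \ol{c}$, and
\[
\Kil := L^2(\Rplus;\noise), \qquad
\Gil := \Kil^{\oplus 2} = L^2(\Rplus;\noisetwo).
\]
We write $\kappa$ for the conjugation
$(c_1,c_2) \mapsto (\ol{c_2},\ol{c_1})$ on $\noisetwo$, and for its
pointwise action on $\Gil$. Multiplication by the indicator function of
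$[0,t[$ is denoted $p_t$, on any space of functions on $\Rplus$.
The exponential vectors $\ve(g)$ $(g \in \Gil)$ are total in the
symmetric Fock space $\Gamma(\Gil)$ and satisfy
$\ip{\ve(g)}{\ve(h)} = e^{\ip{g}{h}}$; in particular $\ve$ is continuous.
The vacuum is $\Omega := \ve(0)$, and the Weyl unitaries satisfy
\[
W_0(g)W_0(h) = e^{-i \im \ip{g}{h}} W_0(g+h), \qquad
W_0(g)\Omega = e^{-\norm{g}^2/2}\ve(g).
\]
We abbreviate $v \ot \ve(g)$ to $v\ve(g)$.

\section{Affiliated operators and conjugate pairs}
\label{section: pairs}

\emph{In this section $\Mil$ is a von Neumann algebra on a Hilbert space
$\HH$, with a cyclic and separating vector $\xi$}, and $\Xi := \Mil'\xi$.

\begin{defn}
Let $\hil$ be one of $\Comp$, $\noisetwo$ and $\Gil$, where on $\Comp$ we
take $\kappa$ to be complex conjugation. Vectors
$z,z' \in \hil \ot \HH$ form a \emph{conjugate pair}, written
$z \sim z'$, if
\[
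E^{b\xi} z' = \kappa E^{b^*\xi} z \qquad (b \in \Mil').
\]
For $x,x' \in \HH$ this reads $\ip{b\xi}{x'} = \ip{x}{b^*\xi}$.
\end{defn}

The relation is symmetric, and $z$ determines $z'$ because $\Xi$ is dense.
The conjugate pairs form a closed real subspace of
$(\hil \ot \HH)^{\oplus 2}$, and
\begin{equation}
\label{simple tensors}
x \sim x' \ \text{ implies } \ c \ot x \sim \kappa c \ot x'
\qquad (c \in \hil,\ x,x' \in \HH).
\end{equation}

An operator $X \colon \Xi \to \HH$ is \emph{affiliated} to $\Mil$ if
$Xb\xi = bX\xi$ for all $b \in \Mil'$. Since $\xi$ is separating for
$\Mil'$, the map $X \mapsto X\xi$ is a bijection from these operators
onto $\HH$. One calls $X$ \emph{adjointable} if $\Xi \subset \Dom X^*$;
then $X^\dagger := X^*|_\Xi$ is also affiliated to $\Mil$. For affiliated
$X$ and $X'$, the identity
$\ip{X'b_1\xi}{b_2\xi} = \ip{b_1\xi}{Xb_2\xi}$ says that
$\ip{X'\xi}{b\xi} = \ip{b^*\xi}{X\xi}$ with $b = b_1^*b_2$. Thus
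\begin{equation}
\label{scalar adjoint}
X' \subset X^* \ \text{ if and only if } \ X\xi \sim X'\xi.
\end{equation}

The following is standard (cf.~\cite{BrR}, Proposition~2.5.9).

\begin{lemma}
\label{graph}
Let $\Mil_0$ be a unital $*$-algebra with $\Mil_0'' = \Mil$. The set of
conjugate pairs in $\HH$ is the closure of
$\{(a\xi,a^*\xi) : a \in \Mil_0\}$.
\end{lemma}

\begin{proof}
By the density theorem $\Mil_0$ is strong$^*$-dense in $\Mil$, so we may
take $\Mil_0 = \Mil$. By~\eqref{scalar adjoint}, $a\xi \sim a^*\xi$ for
$a \in \Mil$. Conversely, let $x \sim x'$. By~\eqref{scalar adjoint}, the
affiliated operator $b\xi \mapsto bx$ is closable, and its closure $Y$
satisfies $Y\xi = x$ and $Y^*\xi = x'$. As $Y$ commutes with the unitaries
of $\Mil'$, the partial isometry $U$ in its polar decomposition and the
spectral projections $e_n := 1_{[0,n]}(|Y|)$ lie in $\Mil$, as does
$a_n := Ye_n$. Now $a_n\xi = Ue_n|Y|\xi \to x$ and
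$a_n^*\xi = e_nx' \to x'$.
\end{proof}

Integrands take their values in the space $\Mat$ of block operators
\[
F = \begin{bmatrix} 0 & R \\ C & 0 \end{bmatrix} \colon
\Xi \oplus (\noise \otul \Xi) \to \HH \oplus (\noise \ot \HH)
\]
such that $Cb\xi = (I \ot b)C\xi$ and $R(c \ot b\xi) = bR(c \ot \xi)$ for
$b \in \Mil'$ and $c \in \noise$, and $c \mapsto R(c \ot \xi)$ is
Hilbert--Schmidt. This is the space
$\Mat_{\widehat{\noise}}(\Mil,\xi)_0$ of~\cite{LM}. The Hilbert--Schmidt
condition says exactly that there is a vector
$R^\Tr\xi \in \noise \ot \HH$ with
\[
R(c \ot \xi) = (\bra{\ol{c}} \ot I)\,R^\Tr\xi \qquad (c \in \noise),
\]
namely $\sum_i c_i \ot R(c_i \ot \xi)$ for a real orthonormal basis
$(c_i)$ of $\noise$. Hence
\[
F \mapsto F^{[]}\xi := (C\xi, R^\Tr\xi)
\]
is a linear bijection from $\Mat$ onto $\noisetwo \ot \HH$.

\begin{lemma}
\label{matrix adjoint}
For $F,F' \in \Mat$, we have $F' \subset F^*$ if and only if
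$F^{[]}\xi \sim (F')^{[]}\xi$.
\end{lemma}

\begin{proof}
Write $(z_1,z_2)$ and $(z_1',z_2')$ for the two vectors. For
$c \in \noise$ and $b_1,b_2 \in \Mil'$, and with $b = b_1^*b_2$,
\[
\ip{R'(c \ot b_1\xi)}{b_2\xi} = \ip{E^{b\xi}z_2'}{\ol{c}}, \qquad
\ip{c \ot b_1\xi}{Cb_2\xi} = \ip{c}{E^{b^*\xi}z_1}.
\]
So $R' \subset C^*$ if and only if
$E^{b\xi}z_2' = \ol{E^{b^*\xi}z_1}$ for all $b \in \Mil'$. Exchanging $F$
with $F'$, and $b$ with $b^*$, shows that $C' \subset R^*$ if and only if
$E^{b\xi}z_1' = \ol{E^{b^*\xi}z_2}$ for all $b \in \Mil'$.
\end{proof}

\section{It\^o integral and exponential increments}
\label{section: Ito}

\emph{From now on $\init$ is a separable Hilbert space and
$\HH := \init \ot \Gamma(\Gil)$}. Let $P_t$ be the orthogonal projection
on $\HH$ given by $v\ve(g) \mapsto v\ve(p_tg)$, and put
$\HH_t := P_t\HH$ and $\Gil_t := p_t\Gil$. On
$\Gil \ot \HH = L^2(\Rplus;\noisetwo \ot \HH)$ define an orthogonal
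projection $Q$ by
\[
(Qy)(r) := (I \ot P_r)\,y(r).
\]
Vectors in its range are called \emph{adapted}. Since $r \mapsto P_r$ is
strongly continuous, dominated convergence gives
\begin{equation}
\label{Q limit}
Q = \lim_{n \to \infty} \sum_{j \geq 0}
(p_{(j+1)/n} - p_{j/n}) \ot P_{j/n} \quad \text{strongly.}
\end{equation}

The \emph{adapted gradient} $D \colon \HH \to \Gil \ot \HH$ is specified by
\[
D\,v\ve(g) := Q\big(g \ot v\ve(g)\big), \quad \text{that is,} \quad
\big(D\,v\ve(g)\big)(r) = g(r) \ot v\ve(p_rg).
\]
Because
\[
\int_0^\infty \ip{g(r)}{h(r)}\, e^{\ip{p_rg}{p_rh}}\, dr
= e^{\ip{g}{h}} - 1,
\]
this prescription extends to a partial isometry. It satisfies
\begin{equation}
\label{D identities}
D^*D = I - P_0, \qquad QD = D, \qquad DP_t = p_tD,
\end{equation}
as one sees on exponential vectors. The \emph{It\^o integral} is the
restriction of $D^*$ to the adapted vectors.

For $v \in \init$, $g \in \Gil$ and compactly supported $h \in \Gil$,
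form the finite sums
\begin{equation}
\label{J}
J_n(v,g,h) := \sum_{j \geq 0} \big( v\ve(g_j + h_j) - v\ve(g_j) \big),
\end{equation}
where $g_j := p_{j/n}\,g$ and $h_j := (p_{(j+1)/n} - p_{j/n})h$.

\begin{propn}
\label{sums}
The following hold.
\begin{alist}
\item
$J_n(v,g,h) \to D^*\big(h \ot v\ve(g)\big)$ as $n \to \infty$.
\item
$DD^* = Q$. In particular, $D^*$ is isometric on adapted vectors.
\end{alist}
\end{propn}

\begin{proof}
Write $J_n$ for $J_n(v,g,h)$. The image under $D$ of the $j$th summand
vanishes outside $[j/n,(j+1)/n[$, and for $r$ in that interval
\[
(DJ_n)(r) = h(r) \ot v\ve(g_j + p_rh_j).
\]
For fixed $r$, the vector $g_j + p_rh_j$ has norm at most
$\norm{g} + \norm{h}$ and tends to $p_rg$ as $n \to \infty$. By dominated
convergence,
\[
DJ_n \to Q\big(h \ot v\ve(g)\big).
\]
These limits are total in $\Ran Q$, and $\Ran D$ is a closed subspace of
$\Ran Q$. So the two ranges coincide, which is (b). Since $P_0J_n = 0$,
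we have $J_n = D^*DJ_n$, and (a) follows because $D^*Q = D^*$.
\end{proof}

\section{Quasifree states and a Riesz basis}
\label{section: states}

Define the real-linear map $\iota \colon \Kil \to \Gil$ by
$\iota f := (f,-\ol{f})$. Then
\begin{equation}
\label{iota}
\kappa\,\iota f = -\iota f, \qquad
\ip{\iota f}{\iota f'} = 2 \re \ip{f}{f'}, \qquad
\Lin \iota(\Kil) = \Gil.
\end{equation}
\emph{Fix a dense real subspace $\XX$ of $\Kil$ and a closable operator
$\Sigmao$ on $\Gil$ with domain $\Lin \iota(\XX)$}, and let $\Sigma$ be
its closure.

\smallskip
\noindent
\textbf{Assumptions.} For all $f,f' \in \XX$ and $t \geq 0$:
\begin{itemize}
\item[(A1)] $\im \ip{\Sigma\iota f}{\Sigma\iota f'} = \im \ip{f}{f'}$;
\item[(A2)] $p_t\XX \subset \XX$;
\item[(A3)] $p_t\Sigmao \subset \Sigmao p_t$;
\item[(A4)] the restriction
$\Sigma_t \colon \Gil_t \cap \Dom\Sigma \to \Gil_t$ of $\Sigma$ is
bijective, with bounded inverse.
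\end{itemize}
These are Assumptions (a)--(d) in Section~5 of~\cite{LM}. Note that (A3)
passes to the closure, $p_t\Sigma \subset \Sigma p_t$, so that $\Sigma$
does map $\Gil_t \cap \Dom\Sigma$ into $\Gil_t$. Set
\[
B_t := \Sigma_t^{-1}p_t \in B(\Gil), \qquad
L := \Sigma\iota(\XX), \qquad
L_t := p_tL = \Sigma\iota(p_t\XX).
\]
The assumptions give at once
\begin{equation}
\label{B}
\Sigma B_t = p_t, \qquad B_t\Sigma \subset p_t, \qquad
p_rB_t = B_tp_r = B_{\min\{r,t\}}.
\end{equation}
In particular $B_t$ has kernel $\Gil_t^\perp$ and, by~\eqref{Q limit},
$B_t \ot I$ commutes with $Q$. The real subspace $L$ is invariant under
every $p_t$. Moreover \emph{$\Lin L_t$ is dense in $\Gil_t$}: it equals
$p_t \Ran\Sigmao$, and the closure of $\Ran\Sigmao$ contains
$\Ran\Sigma$, hence $\Gil_t$.

\emph{Fix also a von Neumann algebra $\Al$ on $\init$ with a cyclic and
separating vector $\upsilon$}, and put
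\[
\Mil_0 := \Lin\{ a \ot W_0(g) : a \in \Al,\ g \in L \}, \qquad
\Mil := \Mil_0'', \qquad \xi := \upsilon \ot \Omega.
\]
Thus $\Mil = \Al \otol W_0(L)''$ is the tensor product of the initial
algebra and the algebra of the quasifree noise. The next lemma makes
Section~\ref{section: pairs} applicable.

\begin{lemma}
\label{standard}
The vector $\xi$ is cyclic for both $\Mil$ and $\Mil'$.
\end{lemma}

\begin{proof}
If $V$ is a real subspace of $\Gil$ with $\Lin V$ dense, then $\ve(V)$ is
total. Indeed, if $\eta \perp \ve(V)$ and $g_1,\dots,g_m \in V$, then the
entire function $\lambda \mapsto \ip{\eta}{\ve(\sum_j \lambda_jg_j)}$
vanishes on $\Real^m$, hence on $\Comp^m$, and so $\eta = 0$ by
continuity of $\ve$. Taking $V = L$ shows that $\xi$ is cyclic for $\Mil$.

Now take $V = \{ h \in \Gil : \im\ip{h}{g} = 0 \text{ for all } g \in L\}$,
so that $\Mil'$ contains $a' \ot W_0(h)$ for $a' \in \Al'$ and $h \in V$.
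For $f \in \Kil$ and $f' \in \XX$, the number
$\ip{B_t^*\iota f}{\Sigma\iota f'} = \ip{\iota f}{\iota p_tf'}$ is real,
so $B_t^*\iota f \in V$. Therefore $\Lin V$ contains $\Ran B_t^*$, which
is dense in $\Gil_t$, for every $t$. Hence $\xi$ is cyclic for $\Mil'$.
\end{proof}

\begin{lemma}
\label{riesz}
Let $t > 0$. There is a sequence $(h_n)$ in $L_t$ such that
$T\lambda := \sum_n \lambda_nh_n$ defines a bounded invertible operator
from $\ell^2$ onto $\Gil_t$.
\end{lemma}

\begin{proof}
By the Gram--Schmidt process, choose $(h_n)$ in $L_t$, orthonormal for the
real inner product $\re\ip{\cdot}{\cdot}$, with real span dense in $L_t$.
Let $\lambda \in \ell^2$ be finitely supported. Separating its real and
imaginary parts gives $T\lambda = h + ih'$, where $h = \Sigma\iota f$ and
$h' = \Sigma\iota f'$ for some $f,f' \in p_t\XX$, and
$\norm{h}^2 + \norm{h'}^2 = \norm{\lambda}^2$. Thus
$\norm{T\lambda}^2 \leq 2\norm{\lambda}^2$. By~\eqref{iota},
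\[
\norm{B_tT\lambda}^2 = \norm{\iota f + i\,\iota f'}^2
= 2\norm{f}^2 + 2\norm{f'}^2,
\]
and so, by (A1),
\begin{align*}
\norm{\lambda}^2
= \norm{T\lambda}^2 + 2\im\ip{h}{h'}
&= \norm{T\lambda}^2 + 2\im\ip{f}{f'} \\
&\leq \norm{T\lambda}^2 + \norm{f}^2 + \norm{f'}^2
\leq \big(1 + \tfrac12\norm{B_t}^2\big)\norm{T\lambda}^2.
\end{align*}
So $T$ is bounded above and below. Its range is dense in $\Gil_t$ because
$\Lin L_t$ is.
\end{proof}

\section{Modified It\^o integral}
\label{section: modified}

Let $\Sigma \ot I$ be the closure of $\Sigma \otul I_\HH$. Write
$\Domloc$ for the space of functions
$z \colon \Rplus \to \noisetwo \ot \HH$, modulo equality almost
everywhere, such that $z(t) \in \noisetwo \ot \HH_t$ and
$p_tz \in \Dom(\Sigma \ot I)$ for all $t$. Following~\cite{LM}, the
\emph{modified It\^o integral} of such a function is
\[
\ItoSigma_t z := D^*(\Sigma \ot I)\,p_tz.
\]
Taking closures in~\eqref{B} gives
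$(\Sigma \ot I)(B_t \ot I) = p_t$ and
$(B_t \ot I)(\Sigma \ot I) \subset p_t$. Hence, for
$w \in \Gil_t \ot \HH$,
\begin{equation}
\label{inverse}
\begin{gathered}
w \in \Dom(\Sigma \ot I) \text{ and } (\Sigma \ot I)w = y
\quad \text{if and only if} \\
y \in \Gil_t \ot \HH \text{ and } w = (B_t \ot I)y.
\end{gathered}
\end{equation}
In this case $w$ is adapted if and only if $y$ is, since $B_t \ot I$
commutes with $Q$ and is injective on $\Gil_t \ot \HH$.

By Lemma~\ref{graph}, the conjugate pairs in $\HH$ form the closed real
span of the \emph{elementary pairs}
\[
\big( a\upsilon\,\ve(g),\ a^*\upsilon\,\ve(-g) \big)
\qquad (a \in \Al,\ g \in L).
\]
Each $P_r$ maps elementary pairs to elementary pairs, so
\begin{equation}
\label{P pairs}
x \sim x' \ \text{ implies } \ P_rx \sim P_rx'.
\end{equation}
A \emph{vector martingale} is a family $(x_t)_{t \geq 0}$ in $\HH$ with
$P_sx_t = x_s$ whenever $s \leq t$.

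\begin{thm}
\label{vector}
The following hold.
\begin{alist}
\item
For each vector martingale $(x_t)$ there is a unique $z \in \Domloc$ such
that $x_t - x_0 = \ItoSigma_t z$ for all $t$. It is given by
\begin{equation}
\label{formula}
p_tz = (B_t \ot I)Dx_t \qquad (t \geq 0).
\end{equation}
\item
Let $z,z' \in \Domloc$. Then $\ItoSigma_t z \sim \ItoSigma_t z'$ for all
$t$ if and only if $z(r) \sim z'(r)$ for almost all $r$.
\end{alist}
\end{thm}

\begin{proof}
(a) By~\eqref{D identities}, $Dx_t$ is adapted, lies in $\Gil_t \ot \HH$
and satisfies $x_t - x_0 = D^*Dx_t$. As $D^*$ is isometric on adapted
vectors, $x_t - x_0 = \ItoSigma_t z$ holds if and only if
$(\Sigma \ot I)p_tz = Dx_t$, which by~\eqref{inverse} is~\eqref{formula}.
The right-hand sides of~\eqref{formula} are adapted, and they are
consistent because
\[
p_s(B_t \ot I)Dx_t = (B_s \ot I)DP_sx_t = (B_s \ot I)Dx_s
\qquad (s \leq t).
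\]
So they determine a unique element of $\Domloc$.

(b) Fix $t > 0$ and consider the adapted vectors
$y := (\Sigma \ot I)p_tz$ and $y' := (\Sigma \ot I)p_tz'$ of
$\Gil_t \ot \HH$. It suffices to show that $D^*y \sim D^*y'$ if and only
if $z(r) \sim z'(r)$ for almost all $r < t$.

Suppose that $D^*y \sim D^*y'$, and put $Z := (B_t \ot I)D$. The pairs
$(x,x')$ such that $(Zx)(r) \sim (Zx')(r)$ for almost all $r < t$ form a
real subspace of $\HH^{\oplus 2}$. It is closed, since $Z$ is bounded and
$L^2$-convergent sequences have subsequences converging almost
everywhere. If $(x,x')$ is an elementary pair, with $g = \Sigma\iota f$,
then
\[
Zx = (B_t \ot I)Q(g \ot x) = Q(\iota p_tf \ot x)
\quad \text{and} \quad
Zx' = Q(-\iota p_tf \ot x').
\]
Thus for almost all $r < t$, and with $c = (\iota f)(r)$,
\[
(Zx)(r) = c \ot P_rx \quad \text{and} \quad
(Zx')(r) = \kappa c \ot P_rx'.
\]
These are conjugate, by~\eqref{P pairs} and~\eqref{simple tensors}. So the
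subspace contains every conjugate pair, in particular $(D^*y,D^*y')$.
Since $ZD^*y = (B_t \ot I)y = p_tz$, and likewise $ZD^*y' = p_tz'$, this
proves one implication.

Suppose conversely that $z(r) \sim z'(r)$ for almost all $r < t$; then
$p_tz \sim p_tz'$ in $\Gil \ot \HH$. Take $(h_n)$ and $T$ from
Lemma~\ref{riesz}. As $T \ot I$ is invertible, there are square-summable
sequences $(\eta_n)$ and $(\eta_n')$ in $\HH$ such that
\[
y = \sum_n h_n \ot \eta_n \quad \text{and} \quad
y' = -\sum_n h_n \ot \eta_n',
\]
with convergence in norm. Applying $B_t \ot I$ gives expansions of $p_tz$
and $p_tz'$ in the vectors $B_th_n$. These lie in $\iota(\Kil)$, so
$\kappa B_th_n = -B_th_n$, and the relation $p_tz \sim p_tz'$ becomes
\[
\sum_n \ip{b\xi}{\eta_n'}\,B_th_n = \sum_n \ip{\eta_n}{b^*\xi}\,B_th_n
\qquad (b \in \Mil').
\]
Since $B_tT$ is injective on $\ell^2$, the coefficients agree. That is,
$\eta_n \sim \eta_n'$ for all $n$.

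It remains to show that
\begin{equation}
\label{key}
D^*(h \ot \eta) \sim D^*(-h \ot \eta')
\quad \text{whenever } h \in L_t \text{ and } \eta \sim \eta',
\end{equation}
for summing over $n$ then gives $D^*y \sim D^*y'$. By linearity and
continuity we may assume that $(\eta,\eta')$ is an elementary pair
$(a\upsilon\,\ve(g), a^*\upsilon\,\ve(-g))$. The vectors $g_j$ and
$g_j + h_j$ in~\eqref{J} then lie in $L$, so, term by term,
\[
J_n(a\upsilon,g,h) \sim J_n(a^*\upsilon,-g,-h).
\]
Letting $n \to \infty$ gives~\eqref{key}, by Proposition~\ref{sums}(a).
\end{proof}

\section{Quasifree martingales and integrals}
\label{section: martingales}

The following definitions are those of Section~7 of~\cite{LM}.

\begin{defn}
A \emph{quasifree martingale} is a family $X = (X_t)_{t \geq 0}$ of
operators $\Xi \to \HH$ affiliated to $\Mil$ such that $(X_t\xi)$ is a
vector martingale. It is \emph{adjointable} if each $X_t$ is.

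A \emph{quasifree integrand} is a family $F = (F_t)_{t \geq 0}$ in $\Mat$
such that the function $F^{[]}_\cdot\xi \colon t \mapsto F_t^{[]}\xi$
belongs to $\Domloc$. It is \emph{adjointable} if there is a quasifree
integrand $F^\dagger$ with $F_t^\dagger \subset F_t^*$ for all $t$. Its
\emph{quasifree integral} $\QS_t(F)$ is the affiliated operator
determined by
\[
\QS_t(F)\xi = \ItoSigma_t\big(F^{[]}_\cdot\xi\big).
\]
\end{defn}

As with $\Domloc$, integrands which agree almost everywhere are
identified. Thus an integrand is adjointable when one of its versions is.

\begin{thm}
\label{main}
Assume \textup{(A1)--(A4)}, and let $X$ be a quasifree martingale.
\begin{alist}
\item
There is exactly one quasifree integrand $F$ for which
\[
X_t - X_0 = \QS_t(F) \qquad (t \geq 0).
\]
\item
$X$ is adjointable if and only if both $X_0$ and $F$ are adjointable, and
then
\[
X_t^\dagger - X_0^\dagger = \QS_t(F^\dagger) \qquad (t \geq 0).
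\]
\end{alist}
\end{thm}

\begin{proof}
(a) This is Theorem~\ref{vector}(a) for $x_t := X_t\xi$, read through the
bijections $X_t \mapsto X_t\xi$ and $F_t \mapsto F_t^{[]}\xi$ of
Section~\ref{section: pairs}.

(b) Put $z := F^{[]}_\cdot\xi$. Suppose that $X$ is adjointable and set
$x_t' := X_t^\dagger\xi$, so that $x_t \sim x_t'$
by~\eqref{scalar adjoint}. For $s \leq t$, \eqref{P pairs} gives
$x_s \sim P_sx_t'$, whence $P_sx_t' = x_s'$. So $X^\dagger$ is a quasifree
martingale. Let $F'$ be its integrand, and put
$z' := (F')^{[]}_\cdot\xi$. Then
\[
\ItoSigma_t z = x_t - x_0 \sim x_t' - x_0' = \ItoSigma_t z'
\qquad (t \geq 0).
\]
By Theorem~\ref{vector}(b) and Lemma~\ref{matrix adjoint},
$F_r' \subset F_r^*$ for all $r$ outside a null set, on which we may take
both integrands to be zero. Thus $F$ is adjointable with
$F^\dagger = F'$, and the stated formula holds.

Conversely, suppose that $X_0$ and $F$ are adjointable, and put
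$z' := (F^\dagger)^{[]}_\cdot\xi$. By Lemma~\ref{matrix adjoint},
$z(r) \sim z'(r)$ for all $r$. So, by Theorem~\ref{vector}(b),
\[
X_t\xi = X_0\xi + \ItoSigma_t z \sim X_0^\dagger\xi + \ItoSigma_t z'
\qquad (t \geq 0),
\]
and each $X_t$ is adjointable by~\eqref{scalar adjoint}.
\end{proof}

\begin{rem}
In~\cite{LM} the theorem is proved under a further Assumption (e), which
has two clauses. The first, that $p_t(\ol{L} + i\ol{L}) = \Gil_t$, is a
consequence of (A1)--(A4), by Lemma~\ref{riesz}. The second is a density
condition involving the modular conjugation, and it plays no part above.
\end{rem}

\end{document}
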